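\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\gen}{\mathfrak g}
\newcommand{\wt}{\widetilde}
\newcommand{\Om}{\Omega_T(F)}
\newcommand{\Omrat}{\Omega^{\mathrm{rat}}_T(F)}
\newcommand{\Omr}{\Omega^{\mathrm{r}}_T(F)}
\newcommand{\Omnr}{\Omega^{\mathrm{n/r}}_T(F)}
\newcommand{\Omnn}{\Omega^{\mathrm{n/n}}_T(F)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of the genus inequalities]{A short proof of the arithmetic genus inequalities, with the application to sums of squares}
\author{Claude}
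\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
We give a short proof of the genus inequalities of Grimm and Manzano-Flores, which account for the absence of rational or real points in the reduction of a curve over a discretely valued field. The proof adds up the components of the special fiber of a regular model one at a time and keeps track of the Euler characteristic. It uses no normal crossings, base change of the model, group actions on graphs or cohomological flatness, and it applies to every excellent discrete valuation ring with perfect residue field. We include the deduction of their bounds $2^{ng}$ and $2^{n(g+1)}$ for sums of squares.
\end{abstract}

\maketitle

\noindent
\textit{Classification (MSC 2020):} 11E25, 12D15, 12J10, 14H25

\section{Introduction}

Witt \cite{Wi34} proved in 1934 that in the function field of a curve over $\mathbb R$ every sum of squares is a sum of two squares. This fails over $\mathbb R(\!(t)\!)$, by an example in \cite{TVY06}. For the function field $F$ of a curve of genus $g$ over $\mathbb R(\!(t_1)\!)\ldots(\!(t_n)\!)$, the failure is measured by the index
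$$\left[\left(\textstyle\sum F^2\right)^\times : (F^2+F^2)^\times\right].$$
The upper bound $2^{n(g+1)}$ for this index follows from the work of Becher and Van Geel \cite{BVG09} when the curve is hyperelliptic, and from that of Becher and Grimm \cite{BG24} when $n=1$. Grimm and Manzano-Flores \cite{GM25} proved it in general, and improved it to $2^{ng}$ when $F$ is real, that is, when $-1$ is not a sum of squares in $F$. These bounds rest on their main theorem, a genus inequality for the residue fields of valuations on $F$. We give a simpler proof of that theorem, in the following form.

\begin{thm*}[Theorems \ref{rational} \& \ref{real}]
Let $T$ be an excellent discrete valuation ring with fraction field $K$ and perfect residue field $k$. Let $F/K$ be a function field in one variable of genus $g$ in which $K$ is relatively algebraically closed, and set
$$\sigma=\sum_{w\in\Om}[\ell_w:k]\cdot\gen(\kappa_w/k).$$
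Then
$$\sigma+|\Omnr|\;\leq\;\sigma+|\Om\setminus\Omrat|\;\leq\; g+1,$$
and the second inequality is strict if $F/K$ has a totally $T$-ramified place. If $T$ is henselian and $F$ is real, then
$$\sigma+|\Omnr|\;\leq\; g.$$
\end{thm*}

The notation is that of \cite{GM25}. The set $\Om$ consists of the valuations $w$ on $F$, up to equivalence, whose ring dominates $T$ and whose residue field $\kappa_w$ is transcendental over $k$. We write $\ell_w$ for the relative algebraic closure of $k$ in $\kappa_w$, and $\gen(\kappa_w/k)$ for the genus of $\kappa_w$ over $\ell_w$. The subset $\Omrat$ consists of those $w$ for which $\kappa_w/\ell_w$ has a place of degree one. Furthermore, $\Om$ is partitioned into $\Omr$, where $\kappa_w$ is real, $\Omnr$, where $\ell_w$ is real but $\kappa_w$ is not, and $\Omnn$, where $\ell_w$ is nonreal. A place of $F/K$ is \textit{totally $T$-ramified} if $T$ is totally ramified in its residue field.

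Discrete valuation rings of characteristic zero are excellent. Taking $\mathrm{char}(k)=0$, we therefore recover the three valuation-theoretic inequalities at the end of \cite[Section 4]{GM25}. Dropping the factors $[\ell_w:k]$ gives the main theorem as stated in the introduction of that paper.

The classical genus inequalities \cite{Ma69,Ma87,GMP89} do not contain the terms that count valuations without rational or real places. In \cite{BG24} such a term was obtained for residue fields of genus zero, by studying the Galois action on an intersection graph. The proof in \cite{GM25}, which is the only earlier proof of the full inequality that we know, extends this method. It passes from a model with normal crossings to its maximal unramified base change, bounds the number of Galois orbits of certain subgraphs of the dual graph by the Betti number, and translates these subgraphs back into subcurves. It then compares the Betti number with $g$ by means of Raynaud's theorem on cohomological flatness, which is where $\mathrm{char}(k)=0$ is needed.

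We replace these steps by one count on an arbitrary regular model over $T$. Starting from one component of the special fiber, we keep adding a component that has positive intersection with the divisor built so far. The arithmetic genus never decreases, and it is at most $g$ when the process stops. When a component without rational places is added for the first time, the intersection cannot have degree one over its field of constants, and this forces an extra increase. Only the starting component escapes, which explains the term $+1$. The different inequalities come from different choices of the starting component.

The process itself is not new. It is Laufer's computation sequence for the fundamental cycle of a surface singularity \cite[Section 4]{La72}. Artin and Winters \cite{AW71} used such sequences to control $H^0$ and $H^1$ on a degenerate fiber, see also \cite{Stacks}. The idea of starting where the field of constants has least degree comes from the choice of a smallest orbit in \cite[Section 3]{BG24}. Our contribution is the observation that the sequence detects the absence of rational and real points, and so yields the theorem directly. We prove everything that we need about these sequences. The geometric results that we quote are the resolution of excellent surfaces and the textbook facts listed at the start of Section \ref{sequences}.

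The theorem is proved in Sections \ref{sequences} to \ref{inequalities}. In Section \ref{squares} we deduce the bounds on sums of squares, following the induction in \cite[Section 5]{GM25}. We do not revisit the optimality examples or the separate bound on local squares in \cite{GM25}.

\section{Computation sequences in the special fiber}\label{sequences}

Until the end of Section \ref{inequalities}, let $T,K,k,F,g$ and $\sigma$ be as in the theorem above, and let $t$ be a uniformizer of $T$. A \textit{regular model} is an integral regular scheme $\X$, flat and projective over $T$, with function field $F$. In this section we fix one, and we regard its special fiber $\X_s$ as the divisor of $t$.

By a \textit{component} we mean an irreducible component $\Gamma$ of $\X_s$ with its reduced structure. Its normalization $\nu:\wt\Gamma\to\Gamma$ is a curve over the relative algebraic closure $\ell_\Gamma$ of $k$ in $k(\Gamma)$. We denote the genus of this curve by $g_\Gamma$, and we set
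$$d_\Gamma=[\ell_\Gamma:k],\qquad \sigma(\X)=\sum_\Gamma d_\Gamma g_\Gamma .$$
A \textit{vertical divisor} is an integral linear combination of components. For an effective one $D$, viewed as a closed subscheme, let
$$\chi(D)=\length_T H^0(\OO_D)-\length_T H^1(\OO_D).$$

We use two standard facts, see \cite[Corollary 8.3.6 and Section 9.1]{Liu}.
\begin{itemize}
\item The special fiber is a geometrically connected curve, and $\chi(\X_s)=1-g$.
\item The rule $D\cdot\Gamma=\deg_k\OO_\X(D)|_\Gamma$ defines a symmetric bilinear form on vertical divisors, with $\X_s\cdot\Gamma=0$ for all $\Gamma$. The product of two distinct components is positive if they meet, and zero otherwise.
\end{itemize}
Since $\nu$ is finite and birational, we have
\begin{equation}\label{normalization}
D\cdot\Gamma=d_\Gamma\deg_{\ell_\Gamma}\nu^*\OO_\X(D)
\qquad\text{and}\qquad
\chi(\Gamma)\leq d_\Gamma(1-g_\Gamma).
\end{equation}
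For effective $D$ there is an exact sequence
\begin{equation}\label{exact}
0\to\OO_\X(-D)|_\Gamma\to\OO_{D+\Gamma}\to\OO_D\to0 .
\end{equation}
By Riemann--Roch on $\Gamma$ it gives the case $E=\Gamma$ of the formula
\begin{equation}\label{additive}
\chi(D+E)=\chi(D)+\chi(E)-D\cdot E,
\end{equation}
which then follows for all effective vertical $D$ and $E$ by induction on $E$.

\begin{lem}\label{sequence}
Any component $\Gamma_0$ is the first term of a sequence of components $\Gamma_0,\ldots,\Gamma_r$, with repetitions allowed, such that the divisors $Z_i=\Gamma_0+\dots+\Gamma_{i-1}$ and $Z=Z_{r+1}$ have the following properties:
\begin{enumerate}
\item[$(i)$] $Z_i\cdot\Gamma_i>0$ for $1\leq i\leq r$.
\item[$(ii)$] $Z\leq\X_s$, and every component occurs in $Z$.
\item[$(iii)$] $1-\chi(Z)\leq g$.
\end{enumerate}
\end{lem}

\begin{proof}
As long as there is a component $\Gamma_i$ with $Z_i\cdot\Gamma_i>0$, choose one and append it. If $Z_i\leq\X_s$, then the effective divisor $\X_s-Z_i$ has negative product with $\Gamma_i$, so it contains $\Gamma_i$, and hence $Z_{i+1}\leq\X_s$. The process therefore stops at a divisor $Z\leq\X_s$ with $Z\cdot\Gamma\leq0$ for all $\Gamma$.

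Let $q\in\mathbb Q$ be maximal such that $E=Z-q\X_s$ has nonnegative coefficients. Then some component does not occur in $E$. If $E\neq0$, then by connectedness some such component $\Gamma$ meets $E$, and $Z\cdot\Gamma=E\cdot\Gamma>0$, a contradiction. Thus $Z=q\X_s$ with $0<q\leq1$, which proves $(ii)$.

Write $q=a/b$ with positive integers $a,b$. Since $Z\cdot Z=\X_s\cdot\X_s=0$, applying \eqref{additive} to $bZ=a\X_s$ gives $\chi(Z)=q(1-g)$. So the integer $1-\chi(Z)=(1-q)+qg$ is less than $1+g$.
\end{proof}

We call $\Gamma_0,\ldots,\Gamma_r$ a \textit{computation sequence}, and we abbreviate $d_i=d_{\Gamma_i}$ and $g_i=g_{\Gamma_i}$. By \eqref{normalization},
$$n_i=(Z_i\cdot\Gamma_i)/d_i\qquad(1\leq i\leq r)$$
is a positive integer. We call an index $i\geq1$ a \textit{jump} if $n_i\geq2$ and $d_i\geq d_0$.

\begin{prop}\label{count}
If a computation sequence has $c$ jumps, then $\sigma(\X)+c\leq g$.
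\end{prop}

\begin{proof}
By Lemma \ref{sequence}, \eqref{additive} and \eqref{normalization},
\begin{align*}
g\;\geq\;1-\chi(Z)&\;=\;1-\sum_{i=0}^r\chi(\Gamma_i)+\sum_{i=1}^r d_in_i\\
&\;\geq\;\sum_{i=0}^r d_ig_i+1-d_0+\sum_{i=1}^r d_i(n_i-1)\\
&\;\geq\;\sigma(\X)+1+(c-1)d_0 .
\end{align*}
This proves the statement for $c\geq1$.

For $c=0$ we must show that $\sigma(\X)\leq g$. The sheaves $\OO_\X(-Z_i)|_{\Gamma_i}$ have negative degree, and hence no nonzero global sections. By \eqref{exact}, the finite $k$-algebra $H^0(\OO_Z)$ therefore embeds into the field $H^0(\OO_{\Gamma_0})$, so it is a field. It equals $k$, because $Z$ is geometrically connected and $k$ is perfect. Thus $\dim_kH^1(\OO_Z)=1-\chi(Z)\leq g$. The map $\OO_Z\to\bigoplus_\Gamma\nu_*\OO_{\wt\Gamma}$ of sheaves on the curve $Z$ has a cokernel with finite support, so it is surjective on $H^1$. Hence $\sigma(\X)\leq\dim_kH^1(\OO_Z)\leq g$.
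\end{proof}

\section{Rational and real points in the reduction}

The following lemma will produce the jumps. Recall that a field is real as soon as it has a valuation with real residue field.

\begin{lem}\label{degree one}
On a regular model $\X$, let $\Gamma$ be a component and let $D$ be an effective vertical divisor not containing $\Gamma$, such that $D\cdot\Gamma=d_\Gamma$.
\begin{enumerate}
\item[$(a)$] The curve $\wt\Gamma$ has an $\ell_\Gamma$-rational point.
\item[$(b)$] If $\ell_\Gamma$ is real, then some component of $D$ has a real function field.
\end{enumerate}
\end{lem}

\begin{proof}
The pullback of $D$ to $\wt\Gamma$ is an effective divisor of degree one over $\ell_\Gamma$. So it is a single rational point $Q$ with multiplicity one, which shows $(a)$. A local equation $z$ of $D$ at $P=\nu(Q)$ pulls back to a uniformizer at $Q$, so $z\notin\mathfrak m_{\X,P}^2$. Hence $\OO_{\X,P}/(z)$ is a discrete valuation ring. Its fraction field is the function field of a component of $D$, and its residue field is $k(P)\subseteq k(Q)=\ell_\Gamma$. This shows $(b)$.
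\end{proof}

The next two lemmas are well known. They relate valuations to components.

\begin{lem}\label{model}
Let $S\subseteq\Om$ be finite. There is a regular model $\X$ such that the ring of each $w\in S$ is the local ring of $\X$ at the generic point of a component. Given also a valuation ring $\OO$ of $F$ dominating $T$, with residue field $R$, we can arrange that some component $\Delta$ satisfies $k(\Delta)\subseteq R$ or $\Delta\simeq\mathbb P^1_{k'}$ for a field $k'$ with $k\subseteq k'\subseteq R$.
\end{lem}

\begin{proof}
Choose generators $f_1,\ldots,f_s$ of $F/K$ that include, for each $w\in S$, a $w$-unit $f_w$ whose residue is transcendental over $k$. They define a morphism $\Spec F\to(\mathbb P^1_T)^s$. The closure of its image is an integral surface, flat and projective over $T$, with function field $F$. By Lipman's theorem \cite{Li78}, an excellent integral surface becomes regular after finitely many normalizations and blow-ups. This gives a regular model $\X$ on which each $f_w$ is a morphism to $\mathbb P^1_T$. The center of $w$ lies in $\X_s$ and is mapped by $f_w$ to the generic point of $\mathbb P^1_k$. So it is the generic point of a component. The local ring there is a valuation ring of $F$ dominated by the ring of $w$, and hence equal to it.

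The center $x\in\X_s$ of $\OO$ satisfies $k(x)\subseteq R$. If $x$ is not closed, let $\Delta$ be its closure. Otherwise blow up $x$, and let $\Delta\simeq\mathbb P^1_{k(x)}$ be the exceptional curve.
\end{proof}

In particular, $\kappa_w/k$ is a function field in one variable for every $w\in\Om$.

\begin{lem}\label{convex}
If $T$ is henselian and $F$ is real, then some valuation ring of $F$ dominating $T$ has a real residue field.
\end{lem}

\begin{proof}
Fix an ordering of $F$, and let $\OO$ be the convex hull of $T$. As a convex subring, $\OO$ is a valuation ring whose residue field inherits an ordering. For $a\in T$, the polynomial $U^2+U+(at)^2$ has a root $u\in T$ by Hensel's lemma. Then $1-4(at)^2=(2u+1)^2\geq0$, so $|a|<|t^{-1}|$. Thus $t^{-1}\notin\OO$, which means that $\OO$ dominates $T$.
\end{proof}

\section{Arithmetic genus inequalities for perfect residue fields}\label{inequalities}

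The left-hand sides of our inequalities are sums of nonnegative terms indexed by $\Om$, so it suffices to bound their finite partial sums. By Lemma \ref{model}, it is therefore enough to bound the corresponding sums over the components of a regular model $\X$. When a valuation ring $\OO$ is given, we may assume that $\X$ has a component $\Delta$ as in that lemma.

Let $N$ be the set of components $\Gamma$ for which $\wt\Gamma$ has no $\ell_\Gamma$-rational point. Lemma \ref{degree one}$(a)$, applied to $D=Z_i$, shows the following for any computation sequence:
\begin{itemize}
\item[$(*)$] If $\Gamma\in N\setminus\{\Gamma_0\}$ and $d_\Gamma\geq d_0$, then the first index $i$ with $\Gamma_i=\Gamma$ is a jump.
\end{itemize}

\begin{thm}\label{rational}
We have
$$\sigma+|\Omnr|\;\leq\;\sigma+|\Om\setminus\Omrat|\;\leq\;g+1 .$$
The second inequality is strict if some valuation ring $\OO$ of $F$ dominating $T$ has residue field $k$. This is the case if $F/K$ has a totally $T$-ramified place.
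\end{thm}

\begin{proof}
If $\ell_w$ is real and $\kappa_w/\ell_w$ has a place of degree one, then $\kappa_w$ is real. This gives the first inequality.

For the second, start a computation sequence at a member $\Gamma_0$ of $N$ with $d_0$ minimal, or anywhere if $N=\emptyset$. By $(*)$ there are at least $|N|-1$ jumps, so $\sigma(\X)+|N|\leq g+1$ by Proposition \ref{count}.

If $\OO$ has residue field $k$, then $\Delta\simeq\mathbb P^1_k$, and we start at $\Gamma_0=\Delta$ instead. Now $d_0=1$ and $\Gamma_0\notin N$. By $(*)$ there are at least $|N|$ jumps, so $\sigma(\X)+|N|\leq g$. Given a totally $T$-ramified place, we obtain such a ring $\OO$ by composing the place with the extension of $T$ to its residue field.
\end{proof}

\begin{thm}\label{real}
Suppose that some valuation ring $\OO$ of $F$ dominating $T$ has a real residue field. By Lemma \ref{convex}, this holds if $T$ is henselian and $F$ is real. Then
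$$\sigma+|\Omnr|\;\leq\;g .$$
\end{thm}

\begin{proof}
In this case $k(\Delta)$ is real. Let $N'\subseteq N$ be the set of components $\Gamma$ with $\ell_\Gamma$ real and $k(\Gamma)$ nonreal. Among all components $\Gamma$ with $\ell_\Gamma$ real, choose $\Gamma_0$ with $d_0$ minimal, and start a computation sequence there. As $\Delta$ occurs in the sequence, there is a least index $j$ such that $k(\Gamma_j)$ is real.

The index $j$ and the first occurrences of the members of $N'$ are $|N'|+1$ distinct indices. Each of them is either $0$ or a jump. For the members of $N'$ this follows from $(*)$. If $j\geq1$, then $d_j\geq d_0$, and no component of $Z_j$ has a real function field, so $n_j\geq2$ by Lemma \ref{degree one}$(b)$. Hence there are at least $|N'|$ jumps, and Proposition \ref{count} gives $\sigma(\X)+|N'|\leq g$.
\end{proof}

\section{The application to sums of squares}\label{squares}

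All fields in this section have characteristic zero. We fix a power of two $m\geq2$. For a field $L$, the \textit{level} $s(L)$ is the least number of squares needed to represent $-1$, and the \textit{Pythagoras number} $p(L)$ is the least number that suffices for all sums of squares. Either may be infinite. Following \cite{BGVG14}, we set $p'(L)=p(L)$ if $L$ is real, and $p'(L)=s(L)+1$ otherwise. In a nonreal field every element is a sum of $s(L)+1$ squares, so $p(L)\leq p'(L)$ always holds.

By Pfister's theorems \cite[Chapter XI]{Lam}, a finite level is a power of two, and the nonzero sums of $m$ squares form a group. The first fact shows that $p(L)\leq m+1$ implies $p'(L)\leq m+1$. Let $G(L)$ be the group of nonzero sums of squares modulo nonzero sums of $m$ squares, and let $\rho(L)=\log_2|G(L)|$.

\begin{lem}\label{local}
Let $L$ carry a henselian discrete valuation with residue field $\kappa$. Then $p'(L)\leq p'(\kappa)$. Moreover, $\rho(L)\leq\rho(\kappa)$ if $\kappa$ is real, and $\rho(L)\leq\rho(\kappa)+1$ otherwise.
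\end{lem}

\begin{proof}
By Hensel's lemma, a unit whose residue is a sum of $j$ squares is itself a sum of $j$ squares. So lifting residues defines a homomorphism $G(\kappa)\to G(L)$. If $\kappa$ is real, then $L$ is real, and a nonzero sum of squares divided by a summand of least value is a unit whose residue is a sum of squares. Hence $p(L)\leq p(\kappa)$, and the homomorphism is surjective. If $\kappa$ is nonreal, then $s(L)\leq s(\kappa)$, and $G(L)$ is generated by the image of $G(\kappa)$ and the class of a uniformizer, which has order at most two.
\end{proof}

We quote two results. In both, $K$ is a discretely valued field with residue field of characteristic zero, and $F/K$ is a function field in one variable in which $K$ is relatively algebraically closed.
\begin{enumerate}
\item[(A)] If $K$ is henselian with completion $\widehat K$, then $F$ is existentially closed in the fraction field $F\widehat K$ of $F\otimes_K\widehat K$ \cite[Lemma 4.1]{BDGMZ}. In particular, an element of $F$ that is a sum of $j$ squares in $F\widehat K$ is a sum of $j$ squares in $F$.
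\item[(B)] If $K$ is complete, then a quadratic form over $F$ of dimension at least $3$ is isotropic provided that it is isotropic over the completion $F^w$ for every discrete valuation $w$ on $F$ \cite[Theorem 3.1]{CTPS12}. In particular, for $j\geq2$, an element of $F$ that is a sum of $j$ squares in every $F^w$ is a sum of $j$ squares in $F$.
\end{enumerate}

For any function field in one variable $F/K$, let $\gen^*(F/K)=\gen(F/K)$ if $F$ is real, and $\gen^*(F/K)=\gen(F/K)+1$ otherwise. As before, the genus is taken over the full field of constants.

\begin{thm}[Grimm, Manzano-Flores]\label{sos}
Let $K$ carry a henselian valuation whose value group is $\mathbb Z^n$, ordered lexicographically, and whose residue field $k$ has characteristic zero. Assume that $p(E)\leq m$ for all function fields in one variable $E/k$. Then $p(K(X))\leq m$, and every function field in one variable $F/K$ satisfies
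\begin{equation}\label{bounds}
p(F)\leq m+1\qquad\text{and}\qquad\rho(F)\leq n\cdot\gen^*(F/K).
\end{equation}
\end{thm}

\begin{proof}
Say that a field $K$ has property $P_n$ if $p'(L)\leq m$ for all finite extensions $L/K$, and \eqref{bounds} holds for all function fields in one variable $F/K$. The first condition then holds for all algebraic extensions, and $P_n$ passes to finite extensions of $K$.

The field $k$ has property $P_0$. Indeed, \eqref{bounds} follows from the hypothesis, and for $L/k$ finite we have $p'(L)\leq p(L(X))\leq m$. To see the first inequality, note that the $X$-adic value of a sum of at most $s(L)$ squares in $L(X)$ is the least value of its summands. For real $L$ we can therefore set $X=0$ in any representation of a constant as a sum of squares. For nonreal $L$ it shows that $X$ is not a sum of $s(L)$ squares.

The given valuation is a composition of $n$ henselian discrete valuations \cite[Corollary 4.1.4]{EP05}. Arguing by induction on $n\geq1$, we may thus assume that $K$ is the fraction field of a henselian discrete valuation ring $T$ whose residue field $k_1$ has property $P_{n-1}$, and we show that any such $K$ has property $P_n$. The condition on finite extensions follows from Lemma \ref{local}. To prove \eqref{bounds}, we may assume that $K$ is relatively algebraically closed in $F$. By (A) we may further assume that $K$ is complete, since $F\widehat K$ has the same genus as $F$ and is real if $F$ is.

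Let $w$ be a discrete valuation on $F$. The group $1+tT$, where $t$ is a uniformizer, is divisible, so $w$ vanishes on it. Hence $w(ta^j)\geq0$ for all $a\in T$ and $j\geq1$, and so $w\geq0$ on $T$. If $w\notin\Om$, it follows that $\kappa_w$ is algebraic over $K$ or over $k_1$, and therefore $p'(\kappa_w)\leq m$. If $w\in\Omnn$, then $p'(\kappa_w)\leq p'(\ell_w)\leq m$. In both cases Lemma \ref{local} gives $p(F^w)\leq m$, so that $\rho(F^w)=0$. For the remaining $w$, Lemma \ref{local} and $P_{n-1}$ give $p(F^w)\leq m+1$ and
$$\rho(F^w)\leq
\begin{cases}
(n-1)\,\gen(\kappa_w/k_1)&\text{if }w\in\Omr,\\
(n-1)\left(\gen(\kappa_w/k_1)+1\right)+1&\text{if }w\in\Omnr.
\end{cases}$$
By (B), we have $p(F)\leq m+1$, and $G(F)$ embeds into $\prod_wG(F^w)$. Theorems \ref{rational} and \ref{real} now yield
$$\rho(F)\;\leq\;n\Bigl(\sum_{w\in\Om}\gen(\kappa_w/k_1)+|\Omnr|\Bigr)\;\leq\;n\cdot\gen^*(F/K).$$
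This proves $P_n$. Finally, if $K$ is real then $\rho(K(X))=0$ by \eqref{bounds}, and if $K$ is nonreal then $p(K(X))\leq s(K)+1\leq m$. In both cases $p(K(X))\leq m$.
\end{proof}

By Witt's theorem, Theorem \ref{sos} applies to $K=\mathbb R(\!(t_1)\!)\ldots(\!(t_n)\!)$ with $m=2$. This gives the bounds $2^{ng}$ and $2^{n(g+1)}$ from the introduction.

\end{document}
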